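# The stochastic cubic Schrödinger equation on $\mathbb R^3$: global well-posedness for all subcritical data and for supercritical noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the defocusing cubic Schrödinger equation on $\mathbb R^3$ with additive noise is globally well posed in $H^s$ for every $s>1/2$, when the noise operator is Hilbert–Schmidt into $H^s$. The previous range, due to Cheung, Li and Oh, was $s>5/6$. We also obtain global solutions for noise below the critical regularity $1/2$. If the noise has $\kappa\in[0,1]$ angular derivatives, then $\sigma>(1-\kappa)/2$ spatial derivatives suffice. For the localized noise operator $\langle\nabla\rangle^{-\alpha}\chi$, we cover the whole finite-mass range $\alpha>3/2$. No symmetry or smallness is required of the data.

## 1. Introduction

Consider
$$
i\,du+\Delta u\,dt=|u|^2u\,dt+\phi\,dW,\qquad u(0)=u_0,\qquad x\in\mathbb R^3. \tag{1.1}
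$$
Here $W=\sum_n\beta_ne_n$, where the $\beta_n$ are independent real Brownian motions and $(e_n)$ is an orthonormal basis of $L^2(\mathbb R^3;\mathbb C)$ viewed as a real Hilbert space. Put
$$
S(t)=e^{it\Delta},\qquad \mathcal N(u)=|u|^2u,\qquad \Psi(t)=-i\int_0^tS(t-t')\phi\,dW(t').
$$
A solution is a process satisfying $u(t)=S(t)u_0-i\int_0^tS(t-t')\mathcal N(u)\,dt'+\Psi(t)$. We write $\mathrm{HS}(H)$ for the Hilbert–Schmidt operators from $L^2$ to $H$.

### Previous results

De Bouard and Debussche [5] proved global well-posedness for $u_0\in H^1$ and $\phi\in \mathrm{HS}(H^1)$. Cheung, Li and Oh [2] extended this to $u_0\in H^s$ and $\phi\in \mathrm{HS}(H^s)$ with $s>5/6$. To my knowledge, theirs is the best global result for (1.1). Local results with rougher noise appear in [10].

For $\phi=0$, the threshold $5/6$ was lowered to $4/5$ in [4], to $5/7$ by Dodson [6], and to $49/74$ by Su [15]. Su and Zhao [16] recently reached the full subcritical range $s>1/2$. Below $1/2$ the deterministic equation is ill posed [3]. For Wiener-randomized radial data, Shen, Soffer and Wu [13] obtained global solutions when $s>17/40$.

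### New results

Let $P_{\le K}$ have symbol $\varphi(\xi/K)$, where $\varphi$ is smooth, real and radial, equals $1$ on $|\xi|\le1$, and vanishes on $|\xi|\ge2$. For $K\in2^{\mathbb Z}$, put $P_K=P_{\le K}-P_{\le K/2}$ and $P_{>K}=1-P_{\le K}$. Set
$$X^s(J)=C(J;H^s)\cap L^4(J;W^{s,3}).$$

For $\sigma>0$, let $\mathcal D^\sigma$ be the class of $\phi\in\mathrm{HS}(H^\sigma)$ such that, for dyadic $K\ge2$ and $x\neq0$,
$$
\sum_n\int_{\mathbb R}|S(t)P_K\phi e_n(x)|^2dt\lesssim K^{-1-2\sigma}|x|^{-2}\log(2+K|x|). \tag{1.2}
$$

**Theorem 1.** *Let $s>1/2$ and $u_0\in H^s(\mathbb R^3)$. Suppose that $\phi=\phi_1+\phi_2$, where $\phi_1\in\mathrm{HS}(H^s)$ and $\phi_2\in\mathcal D^\sigma$ for some $\sigma>s-1/2$. Then, almost surely, (1.1) has a unique global solution with $u-\Psi\in X^s([0,T])$ for every $T$. The solution is adapted, $u-\Psi$ depends continuously on $u_0$ in this norm, and*
$$\mathbb E\,\|u\|^p_{L^4([0,T];L^6)}<\infty\qquad\text{for all }p,T<\infty .$$

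Let $\Lambda=(1-\Delta_{\mathbb S^2})^{1/2}$ act in the angular variable, and let $H^{\sigma,\kappa}$ have norm $\|\langle\nabla\rangle^\sigma\Lambda^\kappa f\|_2$.

**Corollary 2.** *The conclusions of Theorem 1 hold for every $u_0\in H^s$ in each of the following cases.*

* *(a) $s>1/2$ and $\phi\in\mathrm{HS}(H^s)$. In this case $u\in C([0,\infty);H^s)$.*
* *(b) $0\le\kappa\le1$, $\phi\in\mathrm{HS}(H^{\sigma,\kappa})$, $\sigma>(1-\kappa)/2$, and $1/2<s<\sigma+\kappa/2$. In particular, every $\sigma>0$ is allowed for radial noise.*
* *(c) $\phi f=\langle\nabla\rangle^{-\alpha}(\chi f)$, where $|\chi(x)|\lesssim\langle x\rangle^{-2}$, $\alpha>3/2$, and $1/2<s<\alpha-1$.*

Part (a) replaces $5/6$ by $1/2$ in the main theorem of [2]. By [3], this is optimal up to the endpoint. Parts (b) and (c) give large global solutions that need not lie in $H^{1/2}$. In (c), with $\chi\ne0$, the condition $\alpha>3/2$ is exactly the condition $\phi\in\mathrm{HS}(L^2)$, whereas [2] requires $\alpha>7/3$. We do not treat $s=1/2$, or arbitrary $\phi\in\mathrm{HS}(H^\sigma)$ with $\sigma\le1/2$.

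### Method

We take two ideas from Su and Zhao [16]. One is to pair high-frequency mass with low-frequency *energy* in a directional interaction identity (compare [4, 11]). The other is to remove a polynomial loss by induction on frequency. We prove the versions that we need. There are two further ingredients.

First, with noise the interaction identity contains a stochastic integral. We must bound it simultaneously for all free waves, because the waves to which we apply the identity depend on the solution. We regard it as an operator-valued martingale and estimate it in a Schatten class (Section 6).

Second, supercritical noise injects too much energy for Itô's formula to be used directly. At frequency scale $N$, we keep its part below $\sqrt N$ in Itô's formula and subtract the rest. The subtracted part gains half a derivative in a weighted pointwise sense, and its effect is controlled by a Lin–Strauss Morawetz estimate and a corrected energy density. Coupling energy and Morawetz estimates, correcting the energy, and splitting the random part in frequency are familiar from random-data problems [7, 8, 9, 13].

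We use Strichartz estimates (including the endpoint), local smoothing, the Bernstein and Hardy inequalities, and the fractional Leibniz rule as standard tools.

## 2. The noise

### Proof of Corollary 2 from Theorem 1

For (a), take $\phi_2=0$. For the other parts, we first show that if $\widehat g$ is supported in $K/2\le|\xi|\le2K$, then
$$
\int_{\mathbb R}|S(t)g(x)|^2dt\lesssim K^{-1}|x|^{-2}\log(2+K|x|)\,\|\Lambda g\|_2^2. \tag{2.1}
$$
By Plancherel in $t$, the left side is a constant times
$$\int_0^\infty\Big|\int_{\mathbb S^2}e^{irx\cdot\theta}\widehat g(r\theta)\,d\theta\Big|^2r^3dr.$$
Since $\Lambda$ commutes with the Fourier transform, it suffices to prove
$$
\Big|\int_{\mathbb S^2}e^{iy\cdot\theta}G(\theta)\,d\theta\Big|\lesssim|y|^{-1}\log^{1/2}(2+|y|)\qquad\text{when }\|G\|_{H^1(\mathbb S^2)}=1 .
$$
We may assume $|y|>2$. The integral equals $2\pi\int_{-1}^1e^{i|y|\mu}G_0(\mu)\,d\mu$, where $G_0(\mu)$ is the mean of $G$ over the circle $\theta\cdot y=\mu|y|$. We have $\int(|G_0|^2+(1-\mu^2)|G_0'|^2)\,d\mu\lesssim1$. By Cauchy–Schwarz, for $0\le a<1$,
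$$|G_0(\pm a)|+\int_{-a}^a|G_0'|\lesssim\log^{1/2}\frac2{1-a}.$$
Integrate by parts on $|\mu|\le1-|y|^{-1}$ and estimate the remaining integral directly. This proves (2.1). For radial $g$ the logarithm can be omitted, because $G_0$ is constant.

For (b), note that $\Lambda$ commutes with radial Fourier multipliers. Put $\phi_2=\mathbf 1_{\{\Lambda\le\langle\nabla\rangle^{1/2}\}}\phi$ and $\phi_1=\phi-\phi_2$. Then $\phi_1\in\mathrm{HS}(H^{\sigma+\kappa/2})$ and $\phi_2\in\mathrm{HS}(H^{\sigma',1})$, where $\sigma'=\sigma+\kappa/2-1/2>s-1/2$. By (2.1), $\phi_2\in\mathcal D^{\sigma'}$.

For (c), let $g$ be the convolution kernel of $P_K\langle\nabla\rangle^{-\alpha}$. It is radial and $\|g\|_2^2\lesssim K^{3-2\alpha}$. The left side of (1.2) is
$$
2\iint|S(t)g(x-y)|^2|\chi(y)|^2dy\,dt\lesssim K^{2-2\alpha}\int\frac{\langle y\rangle^{-4}}{|x-y|^2}dy\lesssim K^{2-2\alpha}|x|^{-2}.
$$
Also $\phi\in\mathrm{HS}(H^\sigma)$ for $\sigma<\alpha-3/2$, since $\chi\in L^2$. Hence $\phi\in\mathcal D^\sigma$ for all $0<\sigma<\alpha-3/2$. ∎

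### Bounds on the stochastic convolution

From now on we assume the hypotheses of Theorem 1 and fix $T<\infty$. Let $\Psi_1,\Psi_2$ correspond to $\phi_1,\phi_2$. The letter $\mathcal Z$ denotes a random variable $\ge1$ with finite moments of all orders. It may change from line to line.

By standard Gaussian estimates, the following norms on $[0,T]$ are bounded by such a variable:
$$
\|S(-t)\Psi_1\|_{C^\gamma_tH^s}\ \ (\gamma<\tfrac12),\qquad \|\Psi_1\|_{L^m_tW^{s,3}}\ \ (m<\infty),\qquad \|\Psi_2\|_{C_tH^\sigma}. \tag{2.2}
$$
For the middle one, as in [5, 10], use Strichartz and
$$\|\Psi_1(t)\|_{L^p(\Omega;W^{s,3})}^2\lesssim_p\sum_n\int_0^T\|S(t')\phi_1e_n\|^2_{W^{s,3}}dt'.$$

**Lemma 3.** *For every small $\varepsilon>0$ there is $\mathcal Z$ such that, for all dyadic $K\ge2$, $t\le T$ and $x\in\mathbb R^3$,*
$$
|P_K\Psi_2(t,x)|+K^{-1}\Big(\sum_n|P_K\phi_2e_n(x)|^2\Big)^{1/2}\le\mathcal Z\,K^{\frac12-\sigma+\varepsilon}\langle Kx\rangle^{-1+\varepsilon}. \tag{2.3}
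$$
*Moreover, $\|\Psi_2\|_{L^\infty([0,T];W^{s,3})}\le\mathcal Z$.*

*Proof.* Put $f_n(t)=S(t)P_K\phi_2e_n(x)$. Use (1.2) when $K|x|\ge1$, and Bernstein with the $L^2_tL^6_x$ Strichartz estimate otherwise. This gives
$$\sum_n\|f_n\|_{L^2(\mathbb R)}^2\lesssim V_K(x)^2,\qquad V_K(x)=K^{\frac12-\sigma}\langle Kx\rangle^{-1}\log^{1/2}(2+K|x|).$$
Each $f_n$ has time frequencies in $[-4K^2,0]$. Therefore
$$\|f_n\|_\infty^2\lesssim K^2\|f_n\|_2^2,\qquad \|f_n(\cdot+t)-f_n\|_2^2\lesssim K^2|t|\,\|f_n\|_2^2.$$
The first inequality bounds the second term of (2.3).

By the Itô isometry, the Gaussian process $t\mapsto P_K\Psi_2(t,x)$ has variance $O(V_K^2)$, and its increments have variance $O(K^2|t-t'|V_K^2)$. Kolmogorov's criterion on intervals of length $K^{-2}$ gives
$$\mathbb E\sup_{t\le T}|P_K\Psi_2(t,x)|^p\lesssim K^2V_K(x)^p.$$
If $g=P_{\le2K}g$, the rapid decay of the kernel gives
$$\|\langle Kx\rangle^{1-\varepsilon}g\|_\infty^p\lesssim K^3\|\langle Kx\rangle^{1-\varepsilon}g\|_p^p.$$
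Thus, for $p>3/\varepsilon$, the $L^p(\Omega)$ norm of $\sup_{t,x}\langle Kx\rangle^{1-\varepsilon}|P_K\Psi_2|$ is $O(K^{1/2-\sigma+2/p})$. Multiplying by $K^{\sigma-1/2-\varepsilon}$ and summing over $K$ proves (2.3).

It follows that $\|P_K\Psi_2\|_{3/(1-2\varepsilon)}\le\mathcal ZK^{-1/2-\sigma+3\varepsilon}$. Interpolation with $L^2$ gives $\|P_K\Psi_2\|_3\le\mathcal ZK^{-1/2-\sigma+O(\varepsilon)}$. Since $s<1/2+\sigma$, the last assertion follows. ∎

## 3. Reduction to an energy estimate

Fix $0<\delta<1/20$ with $\frac12+2\delta<s$. Then $\sigma>2\delta$. Put $s_0=\frac12+\frac\delta4$.

**Lemma 4.** *There is a unique maximal solution on $[0,T^*)$ with $u-\Psi\in X^s$ on compact subintervals. It is adapted, and $u-\Psi$ depends continuously on $u_0$. We have $\sup_{t<T\wedge T^*}\|u(t)\|_2\le\mathcal Z$. If $t_0\le T\wedge T^*$ and $A_0=\sup_{t<t_0}\|u-\Psi\|_{H^{s_0}}$ is finite, then*
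$$t_0<T^*,\qquad \|u\|_{L^4([0,t_0];L^6)}\lesssim(A_0+\mathcal Z)^{C_0},$$
*where $C_0$ depends only on $\delta$.*

*Proof.* Put $m=2/(1-s_0)>4$. Interpolation and Sobolev embedding give $X^{s_0}\subset L^m_tL^6_x$. For $s'\in\{s_0,s\}$ and $J\subset[0,T]$, we therefore have
$$
\|\mathcal N(u)\|_{L^{4/3}_JW^{s',3/2}}\lesssim\|u\|^2_{L^4_JL^6}\|u\|_{L^4_JW^{s',3}},\qquad
\|u\|_{L^4_JL^6}\lesssim|J|^{\frac14-\frac1m}\big(\|u-\Psi\|_{X^{s_0}(J)}+\mathcal Z\big),
$$
together with the corresponding trilinear estimates for differences. Strichartz and contraction give the local theory for $u-\Psi$.

At regularity $s_0$, the contraction works on intervals whose length is a fixed negative power of $A_0+\mathcal Z$. Summing over these intervals gives the $L^4L^6$ bound. Now divide $[0,t_0)$ into finitely many intervals on which this norm is small. The first estimate, with $s'=s$, bounds $u-\Psi$ in $X^s$, so the solution continues past $t_0$.

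Finally, Itô's formula for $\|S(-t)u\|_2^2$ gives
$$d\|u\|_2^2=\sum_n\|\phi e_n\|_2^2\,dt+2\sum_n\operatorname{Re}\langle u,-i\phi e_n\rangle\,d\beta_n.$$
The mass bound follows from the Burkholder–Davis–Gundy inequality. ∎

Let $E(f)=\frac12\|\nabla f\|_2^2+\frac14\|f\|_4^4$. Sobolev embedding gives
$$E(P_{\le N}f)\lesssim N^{1-4\delta}(1+\|f\|_{H^s})^4. \tag{3.1}$$
For large $N_*\in4^{\mathbb N}$, define
$$
\mathcal H(t)=\sup_{N\in4^{\mathbb N},\,N\ge N_*}N^{\delta-1}E\big(P_{\le N}(u-\Psi_2)(t)\big),\qquad
\tau=T\wedge T^*\wedge\inf\{t<T^*:\mathcal H(t)\ge1\}.
$$
By (3.1), $\mathcal H$ is continuous and $\mathcal H(0)<1$. Before time $\tau$ we have $\|P_K(u-\Psi_2)\|_2\lesssim K^{-(1+\delta)/2}$ for $K\ge N_*$. Hence $\|u-\Psi\|_{H^{s_0}}\le N_*\mathcal Z$, and Lemma 4 gives
$$\tau<T^*,\qquad \|u\|_{L^4([0,\tau];L^6)}\le N_*^{C_0}\mathcal Z. \tag{3.2}$$

**Notation.** Let $N\in4^{\mathbb N}$ with $N\ge N_*$. An event holds *with overwhelming probability* if, for every $p$, its complement has probability at most $C_pN^{-p}$, with $C_p$ independent of $N$ and $N_*$. We write $X\prec Y$ if, for every $\varepsilon>0$, the inequality $X\le N^\varepsilon Y$ holds with overwhelming probability. When $X$ and $Y$ depend on times, points, intervals, frequencies or test functions, the inequality must hold for all of them on one event. Constants, powers of $\log N$, and $\mathcal Z$ are all $\prec1$.

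**Proposition 5.** $\displaystyle\sup_{t\le\tau}E\big(P_{\le N}(u-\Psi_2)(t)\big)\prec N^{1-3\delta/2}$.

*Proof of Theorem 1 from Proposition 5.* If $\tau<T$, then $\mathcal H(\tau)=1$. So $E(P_{\le N}(u-\Psi_2)(\tau))\ge\frac12N^{1-\delta}$ for some $N\ge N_*$. A union bound gives $\mathbb P(\tau<T)\lesssim_pN_*^{-p}$. Letting $N_*\to\infty$ shows that $T^*>T$ almost surely. The same tail bound and (3.2) give all moments of the $L^4L^6$ norm. ∎

The rest of the paper proves Proposition 5. We will use one martingale estimate. Let $\mathbb X$ be $\mathbb R$ or a Schatten class $\mathfrak S^p$ with $2\le p<\infty$. These spaces are 2-smooth [1]. Consequently [12], for predictable $\mathbb X$-valued $B_n$ and $2\le m<\infty$, the martingale $M=\sum_n\int B_n\,d\beta_n$ satisfies
$$
\mathbb E\sup_t\|M(t)\|_{\mathbb X}^m\le C_{m,\mathbb X}\,\mathbb E\Big(\int\sum_n\|B_n\|_{\mathbb X}^2\,dt\Big)^{m/2}. \tag{3.3}
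$$

**Lemma 6.** *Suppose that $\sum_n\|B_n\|_{\mathbb X}^2\le\lambda$ on $[0,\tau]$, where $\lambda$ is predictable and $\int_0^\tau\lambda\prec N^C$ for some fixed $C$. Then*
$$\|M(t_2)-M(t_1)\|_{\mathbb X}\prec\Big(1+\int_{t_1}^{t_2}\lambda\Big)^{1/2}\qquad(0\le t_1\le t_2\le\tau).$$

*Proof.* Let $\tau_k=\tau\wedge\inf\{t:\int_0^t\lambda\ge k\}$. Apply (3.3) on $[\tau_k,\tau_l]$. Markov's inequality and a union bound give
$$\sup_{\tau_k\le t\le\tau_l}\|M(t)-M(\tau_k)\|_{\mathbb X}\prec(l-k)^{1/2}$$
for all integers $0\le k<l\le N^{C+1}$. With overwhelming probability, every $[t_1,t_2]$ lies in such an interval with $l-k\le2+\int_{t_1}^{t_2}\lambda$. ∎

## 4. The equation at scale $N$

Let $L$ be dyadic with $c_*N\le L\le N$. The constant $c_*=c_*(\delta)>0$ is fixed in Section 7. Constants may depend on $c_*$ unless they are called *absolute*. We take $N_*$ large enough that $L\ge64\sqrt N$. All times lie in $[0,\tau]$, and space-time norms are over $[0,\tau]\times\mathbb R^3$ unless another interval is indicated.

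Put $P=P_{\le L}$ and $\Pi=P_{\le L/16}$, and define
$$
z=P_{>\sqrt N}\Psi_2,\quad v=u-z,\quad w=Pv,\quad \zeta=Pz,\quad \ell=\Pi v,\quad h=v-\ell .
$$
Then $w=\ell+Ph$ and $v=(u-\Psi_2)+P_{\le\sqrt N}\Psi_2$. By (2.2) and Lemma 3,
$$E(P_{\le\sqrt N}\Psi_2)\prec N^{1-2\delta}. \tag{4.1}$$
The definition of $\tau$, (3.2), and Bernstein's inequality now give
$$
\begin{gathered}
\|v\|_2+\|z\|_2+\|z\|_4\prec1,\qquad E(w)\prec N^{1-\delta},\qquad \|w\|_\infty+\|\ell\|_\infty\prec N^{1-\delta/4},\\
\|P_Kv\|_2\lesssim K^{-(1+\delta)/2},\qquad \|P_{>K}v\|_3\lesssim K^{-\delta/2}\qquad(K\ge L/16),\\
\|u\|_{L^4_tL^6_x}+\|v\|_{L^4_tL^6_x}\prec N^{C_0}.
\end{gathered}\tag{4.2}
$$

The quantity to be controlled by induction is
$$
\mathfrak b(K)=\sup_{x_0}\big\|P_{>K}v(t,x)\,v(t,x+x_0)\big\|_{L^2_{t,x}}^2,\qquad b=\mathfrak b(L/16).
$$
Hölder's inequality and (4.2) give the crude bound
$$\mathfrak b(K)\prec K^{-\delta}N^{2C_0}\qquad(K\ge L/16). \tag{4.3}$$
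Fix an integer $C_1$ with $\delta C_1\ge2C_0+2$.

By Minkowski's inequality, if $H$ is any translate of $h$ or $Ph$, and $U$ is any translate of $\ell$, $h$ or $Ph$, then
$$\|HU\|^2_{L^2_{t,x}}\lesssim b. \tag{4.4}$$

### Weights

Put
$$\rho=|x|^{-1}+N^{-1},\qquad \rho_1=\min(N,\rho),\qquad \|f\|_*=\|\rho^{-1/2}f\|_{L^2_{t,x}},$$
$$\mathcal B=N^{1/2}+\iint\rho\,\big(|\nabla w|^2+|w|^4+\rho_1^2|w|^2\big)\,dx\,dt .$$
Let $k_K(x)=K^3\langle Kx\rangle^{-20}$. It dominates the kernels of smooth multipliers at scale $K$, and $k_K*\rho\lesssim\rho$ for every $K$. We also have $\rho_1(x+y)\lesssim\langle Ny\rangle\rho_1(x)$ and $\rho-\rho_1\le|x|^{-1}\mathbf 1_{|x|\le2/N}$. Hence
$$k_L*\rho\lesssim\rho_1,\qquad k_L*(\rho\rho_1^2)\lesssim\rho_1^3. \tag{4.5}$$
This has three consequences.

* Smooth multipliers at scale $L$ are bounded on $L^2(\rho\,dx)$, and by duality they are bounded for $\|\cdot\|_*$.
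* The integral in $\mathcal B$ with $w$ replaced by $\ell=\Pi w$ is $O(\mathcal B)$.
* Since $w=P_{\le2L}w$, replacing $\rho$ by $\rho_1$ in $\mathcal B$ changes it by at most a constant factor.

Since $\sigma>2\delta$ and $\rho\ge N^{-1}$, the left side of (2.3) is $\prec K^{-1/2-2\delta}\min(K,\rho)$. Sum over the relevant $K$, using $\min(K,\rho)\le K^{1/2}\rho^{1/2}$ where needed. This gives
$$
\begin{gathered}
|z|\prec N^{-\delta}\min(\rho^{1/2},N^{-1/4}\rho),\qquad |\zeta|\prec N^{-\delta}\min(\rho_1^{1/2},N^{-1/4}\rho),\\
|z-\Pi z|+|\zeta-\Pi z|+N^{-1}|\nabla\zeta|\prec N^{-1/2-2\delta}\rho .
\end{gathered}\tag{4.6}
$$

### The forcing terms

Write $\mathcal N'(w)f=2|w|^2f+w^2\bar f$. The processes $w$ and $\zeta$ are semimartingales in every Sobolev space, and
$$
dw=i\big(\Delta w-\mathcal N(w)-A-F-G\big)dt+\sum_na_n\,d\beta_n,\qquad d\zeta=i\Delta\zeta\,dt+\sum_nc_n\,d\beta_n. \tag{4.7}
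$$
Here
$$A=\mathcal N'(w)\zeta,\qquad F=P\mathcal N(v)-\mathcal N(w),\qquad G=P\big(\mathcal N(u)-\mathcal N(v)\big)-A,$$
$$a_n=-iP(\phi_1+P_{\le\sqrt N}\phi_2)e_n,\qquad c_n=-iPP_{>\sqrt N}\phi_2e_n.$$

Let $\mathbf a=(\sum|a_n|^2)^{1/2}$ and $\mathbf c=(\sum|c_n|^2)^{1/2}$. We have $\mathbf a\le\mathbf a_1+\mathbf a_2$, where $\mathbf a_1$ comes from $\phi_1+P_{\le1}\phi_2$ and $\mathbf a_2$ comes from the rest. Sobolev embedding and (2.3) give
$$
\begin{gathered}
\|\mathbf a\|_2\lesssim1,\qquad \sum_n\|\nabla a_n\|_2^2\lesssim N^{1-2\delta},\qquad \|\mathbf a_1\|_4^2\lesssim N^{1/2-4\delta},\\
\mathbf a_2\prec N^{1/4-\delta}\rho_1,\qquad \mathbf c\prec N^{1/2-2\delta}\rho .
\end{gathered}\tag{4.8}
$$

**Lemma 7.** *For multi-indices with $|\gamma|,|\gamma'|\le1$,*
$$
\|F\|_{L^2_{t,x}}\prec Nb^{1/2},\qquad \|\Pi(\partial^\gamma\bar w\,\partial^{\gamma'}F)\|_{L^1_{t,x}}\prec N^{|\gamma|+|\gamma'|}b,\qquad \|\Pi(\overline{\mathcal N(w)}F)\|_{L^1_{t,x}}\prec N^2b .
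$$

*Proof.* Since $P\mathcal N(\ell)=\mathcal N(\ell)$,
$$F=P\big(\mathcal N(\ell+h)-\mathcal N(\ell)\big)-\big(\mathcal N(\ell+Ph)-\mathcal N(\ell)\big).$$
Call $h$ and $Ph$ *high* factors. Every monomial above contains a high factor. For $P\mathcal N(h)$, Bernstein gives
$$\|P\mathcal N(h)\|_{L^2_{t,x}}\lesssim N\|h\|_{L^\infty_tL^3_x}\|h^2\|_{L^2_{t,x}}\lesssim Nb^{1/2}.$$
In each other monomial, put one factor $\ell$ or $Ph$ in $L^\infty$ and use (4.4) on the remaining two. Thus both $F$ and $\mathcal N(w)-\mathcal N(\ell)$ have $L^2_{t,x}$ norm $\prec Nb^{1/2}$.

Write $F=F_1+F_2$, where $F_1=P(\mathcal N'(\ell)h)-\mathcal N'(\ell)Ph$. Every monomial in $F_2$ has at least two high factors. The frequencies of $\ell$ are at most $L/8$, and $P=1$ on $|\xi|\le L$. Hence $\widehat F_1=0$ on $|\xi|<3L/4$. It follows that $\Pi$ annihilates $\partial^\gamma\bar\ell\,\partial^{\gamma'}F_1$ and $\overline{\mathcal N(\ell)}F_1$.

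The remaining quartic terms are $\partial^\gamma\bar\ell\,\partial^{\gamma'}F_2$ and $\partial^\gamma P\bar h\,\partial^{\gamma'}F$. Write the projections and derivatives as convolutions; each derivative costs $O(N)$. We obtain averages of products of four translated factors, at least two of which are high. Cauchy–Schwarz and (4.4) give the second estimate. The same argument gives $\|\ell F_2\|_{L^1_{t,x}}\lesssim b$.

The remaining sextic terms are $\overline{\mathcal N(\ell)}F_2$ and $\overline{(\mathcal N(w)-\mathcal N(\ell))}F$. The first has $L^1_{t,x}$ norm at most $\|\ell\|_{L^\infty_{t,x}}^2\|\ell F_2\|_{L^1_{t,x}}$. The second is bounded by Cauchy–Schwarz. ∎

**Lemma 8.** *Let $\mathcal R=\mathcal N(u)-\mathcal N(v)-\mathcal N'(\ell)\Pi z$. Then*
$$\|\mathcal R\|_*^2+\|G\|_*^2\prec b+N^{-1-4\delta}\mathcal B,\qquad \|A\|_*^2\prec N^{-1/2}\mathcal B,\qquad \|A\|_{L^2_{t,x}}^2\prec\mathcal B .$$

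*Proof.* The bounds on $A$ follow directly from (4.6). Expanding $\mathcal R$ and using $|z|^2|h|\le|z||h|^2+|z|^3$, we get
$$|\mathcal R|\lesssim|z||h|(|\ell|+|h|)+|z-\Pi z||\ell|^2+|z|^2|\ell|+|z|^3.$$
Since $|z|^2\prec\rho$, the first term contributes $\prec b$ to $\|\mathcal R\|_*^2$. The second contributes $\prec N^{-1-4\delta}\mathcal B$. So does the third, because (4.6) implies $|z|^2\prec N^{-1/2-2\delta}\rho\rho_1$. For the last term,
$$
\int\frac{|z|^6}\rho\prec N^{-6\delta}\!\int_{|x|\le N^{-1/2}}\!\rho^2+N^{-\frac32-6\delta}\!\int_{N^{-1/2}<|x|\le N}\!\rho^5+N^{-3}\|z\|_2^2\prec N^{-\frac12-6\delta}.
$$
This is acceptable because $\mathcal B\ge N^{1/2}$.

Finally, $G=P\mathcal R-(A-\mathcal N'(\ell)\Pi z)$, and
$$|A-\mathcal N'(\ell)\Pi z|\lesssim|\zeta||Ph|(|\ell|+|Ph|)+|\zeta-\Pi z||\ell|^2 .$$
These two terms are estimated like the first two terms of $\mathcal R$. ∎

## 5. Morawetz estimate and local energy identity

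**Lemma 9.** $\mathcal B\prec N^{1/2}+Nb$.

*Proof.* Choose a radial Schwartz function $\nu\ge0$ with integral one, positive on $|x|\le1$, and with $\widehat\nu$ supported in the unit ball. For dyadic $R\in[16/L,N]$, put $\nu_R=R^{-3}\nu(\cdot/R)$ and $\psi_R=|x|*\nu_R$. Then $\psi_R$ is convex, $\nabla^2\psi_R\gtrsim R^{-1}I$ on $|x|\le R$, and
$$|\nabla\psi_R|\le1,\qquad \Delta\psi_R\lesssim\rho_1,\qquad -\Delta^2\psi_R=8\pi\nu_R,\qquad \Pi\nabla\psi_R=\nabla\psi_R.$$

Apply Itô's formula to $\int\nabla\psi_R\cdot\operatorname{Im}(\bar w\nabla w)\,dx$, whose absolute value is $\prec N^{1/2}$. The drift $i(\Delta w-\mathcal N(w))$ produces the usual Morawetz expression
$$
\int\Big(2\nabla^2\psi_R(\nabla w,\nabla\bar w)+\tfrac12\Delta\psi_R|w|^4+4\pi\nu_R|w|^2\Big)\gtrsim\int_{|x|\le R}\Big(\frac{|\nabla w|^2+|w|^4}R+\frac{|w|^2}{R^3}\Big).
$$
After integration in time, the other terms are bounded as follows.

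* The term containing $F$ is $\iint\nabla\psi_R\cdot\Pi\operatorname{Re}(\bar F\nabla w-\bar w\nabla F)$. By Lemma 7, it is $\prec Nb$.
* After one integration by parts, the terms containing $A$ and $G$ are bounded by
$$C\iint|A+G|\,(|\nabla w|+\rho_1|w|)\lesssim\|A+G\|_*\mathcal B^{1/2}\prec(b\mathcal B)^{1/2}+N^{-1/4}\mathcal B.$$
* The Itô correction is at most $T\sum_n\|a_n\|_2\|\nabla a_n\|_2\lesssim N^{1/2}$.
* The martingale has coefficients bounded by $\|a_n\|_2\|\nabla w\|_2+\|w\|_2\|\nabla a_n\|_2$. By Lemma 6, it is $\prec N^{1/2}$.

Sum over the $O(\log N)$ values of $R$. This controls the part $|x|\le N$ of the integral in $\mathcal B$, with $\rho_1$ in place of $\rho$. The part $|x|>N$ is $\prec1$ by (4.2). Using (4.5), we conclude that
$$\mathcal B\prec N^{1/2}+Nb+(b\mathcal B)^{1/2}+N^{-1/4}\mathcal B.$$
Since $\mathcal B$ is finite, the last two terms can be absorbed. ∎

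Define the corrected energy density
$$\mathcal E=\tfrac12|\nabla w|^2+\tfrac14|w|^4+\operatorname{Re}\big(\overline{\mathcal N(w)}\zeta\big).$$
By (4.2), the correction has $L^1_x$ norm $\prec N^{3/4}$. The derivative of $\mathcal E$ with respect to $w$ in the direction $f$ is
$$\operatorname{Re}\big(\nabla\bar w\cdot\nabla f+\overline{(\mathcal N(w)+A)}f\big).$$
For $f=i(\Delta w-\mathcal N(w)-A)$, this equals $\nabla\cdot\operatorname{Re}(f\nabla\bar w)$. Itô's formula and (4.7) therefore give, after testing against bounded smooth functions,
$$d\mathcal E=(-\nabla\cdot j+q)\,dt+\sum_nm_n\,d\beta_n, \tag{5.1}$$
where
$$
\begin{aligned}
j&=\operatorname{Im}\big((\Delta w-\mathcal N(w)-A)\nabla\bar w+\overline{\mathcal N(w)}\nabla\zeta\big),\\
q&=\operatorname{Im}\big(\nabla\bar w\cdot\nabla(F+G)+\overline{(\mathcal N(w)+A)}(F+G)+\nabla\overline{\mathcal N(w)}\cdot\nabla\zeta\big)+q_0,\\
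m_n&=\operatorname{Re}\big(\nabla\bar w\cdot\nabla a_n+\overline{(\mathcal N(w)+A)}a_n+\overline{\mathcal N(w)}c_n\big).
\end{aligned}
$$
Because $\mathcal E$ is affine in $\zeta$, the Itô correction $q_0$ has no term quadratic in $\mathbf c$. It satisfies
$$|q_0|\lesssim q_1+|w|^2\mathbf a\mathbf c,\qquad q_1:=\sum_n|\nabla a_n|^2+(|w|^2+|\zeta|^2)\mathbf a^2 .$$
Set
$$\lambda=\sum_n\|m_n\|_{L^1_x}^2,\qquad \mu(J)=\int_J\big(\|\Pi q\|_{L^1_x}+N^{\delta-1}\lambda\big)\,dt .$$

**Lemma 10.** $\mu([0,\tau])\prec\mathcal S:=N^2b+N^{1-2\delta}$.

*Proof.* Lemma 9 gives $N^{1/2-2\delta}\mathcal B\prec\mathcal S$ and $N(b\mathcal B)^{1/2}\prec\mathcal S$.

*Terms containing $F$.* Lemma 7 handles $\Pi(\nabla\bar w\cdot\nabla F+\overline{\mathcal N(w)}F)$. Lemmas 7 and 8 give $\|AF\|_{L^1_{t,x}}\prec N(b\mathcal B)^{1/2}$.

*Terms containing $G$.* We have $|\mathcal N(w)|+|A|\prec N|w|^2$. Since $G$ has frequencies at most $6L$, we also have $\|\nabla G\|_*\lesssim N\|G\|_*$. These terms therefore contribute
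$$\prec N\mathcal B^{1/2}\|G\|_*\prec N(b\mathcal B)^{1/2}+N^{1/2-2\delta}\mathcal B.$$

*The term containing $\nabla\zeta$.* By (4.6), $\iint|w|^2|\nabla w||\nabla\zeta|\prec N^{1/2-2\delta}\mathcal B$.

*The Itô correction.* By (4.2), (4.6) and (4.8),
$$\sum_n\|\nabla a_n\|_2^2+\|w\|_4^2\|\mathbf a_1\|_4^2+\|\zeta\|_\infty^2\|\mathbf a\|_2^2\prec N^{1-2\delta},$$
$$\iint|w|^2\mathbf a_2^2\prec N^{1/2-2\delta}\iint(1+\rho_1^3)|w|^2\prec N^{1/2-2\delta}\mathcal B .$$
Thus $\iint q_1\prec\mathcal S$. Hardy's inequality gives $\int\rho|f|^2\lesssim\|f\|_2\|f\|_{H^1}$, so
$$\int\rho\,(\mathbf a^2+|w|^2)\,dx\prec N^{1/2}. \tag{5.2}$$
Consequently,
$$\iint|w|^2\mathbf a\mathbf c\prec N^{1/2-2\delta}\iint\rho(|w|^4+\mathbf a^2)\prec\mathcal S.$$

*The quadratic variation.* By Cauchy–Schwarz,
$$\lambda\lesssim E(w)\int q_1\,dx+\int\rho|w|^4dx\int\rho^{-1}|w|^2\mathbf c^2dx .$$
The last integral is $\prec N^{3/2-4\delta}$ by (4.8) and (5.2). Hence
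$$\int_0^\tau\lambda\prec N^{1-\delta}\mathcal S+N^{3/2-4\delta}\mathcal B\prec N^{1-\delta}\mathcal S.\qquad∎$$

## 6. A bilinear estimate for all free waves simultaneously

**Lemma 11.** *There is an absolute dyadic constant $D\ge2$ such that*
$$\|v\,S(t)f\|_{L^2(J\times\mathbb R^3)}^2\prec\big(N^{-\delta}+N^{-1}\mu(J)\big)\|f\|_2^2 \tag{6.1}$$
*simultaneously for all intervals $J\subset[0,\tau]$, all dyadic $K\in[DL,N^{C_1}]$, and all $f\in L^2$ with Fourier support in $K/2\le|\xi|\le2K$.*

Translating $f$ and applying Minkowski's inequality shows that (6.1) also holds with $v$ replaced by any of its translates, or by $|\ell|+|h|$.

*Proof.* **Step 1: the energy moves with speed $O(L)$.** Write $x=(r,x')$, where $r$ is any one of the three coordinates, and let $j_1$ be the corresponding component of $j$. Put $g^\flat(r)=\int g(r,x')\,dx'$.

Choose $\omega\sim\langle r\rangle^{-4}$ on $\mathbb R$ with integral one and with $\widehat\omega$ supported in $[-1,1]$. For instance, convolve $\langle r\rangle^{-4}$ with a suitable nonnegative band-limited Schwartz function. Put $\omega_R(r)=R\,\omega(Rr)$ and
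$$[g]=\omega_{L/16}*g^\flat,\qquad \Gamma=\big[|\nabla w|^2+|w|^4\big]+N^{-\delta}.$$
With absolute constants, and for $g\ge0$,
$$[k_L*g]\lesssim[g],\qquad \Gamma(t,r+r')\lesssim\langle Lr'\rangle^4\,\Gamma(t,r). \tag{6.2}$$
Define
$$\eta(r)=\int_{-\infty}^r(\omega_{L/16}-\omega_{N^{-3}}),\qquad \Phi=\eta*\mathcal E^\flat .$$
Then $|\eta(r)|\lesssim\langle r/N^3\rangle^{-3}$ and $\|\Phi\|_\infty\prec N^{1-\delta}$. The Fourier support of $\eta$ gives $\eta*q^\flat=\eta*(\Pi q)^\flat$.

We claim that, with overwhelming probability and with absolute constants,
$$\partial_r\Phi+N^{-\delta}\sim\Gamma,\qquad |\eta'*j_1^\flat|\lesssim L\Gamma . \tag{6.3}$$

First, $[|\zeta|^4]\prec N^{-2\delta}$. Indeed, on $|x|\le N$ we have $|\zeta|^4\prec N^{-4\delta}\rho_1^2$, and $\int_{|x'|\le N}\rho_1^2\,dx'\lesssim\log N$. On $|x|>N$ we have $|\zeta|^4\prec N^{-1-2\delta}|\zeta|^2$, and we use $[g]\lesssim N\|g\|_1$.

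Next, $\|\mathcal E\|_1\prec N$ and $\|j\|_1\prec N^2$. So the contributions of $\omega_{N^{-3}}$ to (6.3) are $\prec N^{-1}$. The first part of (6.3) now follows from $|w|^3|\zeta|\le\frac18|w|^4+C|\zeta|^4$.

For the second part, (4.2) and (4.6) give $\|w\|_\infty+\|\zeta\|_\infty\le L$ with overwhelming probability. On that event,
$$|j|\lesssim L^{-1}|\Delta w|^2+L|\nabla w|^2+L|w|^4+L^{-3}|\nabla\zeta|^4 .$$
Also $|\Delta w|^2\lesssim L^2k_L*|\nabla w|^2$ and $|\nabla\zeta|^4\lesssim L^4k_L*|\zeta|^4$. Applying (6.2) proves the claim.

**Step 2: an operator-valued martingale.** Let $Q$ be the orthogonal projection in $L^2(\mathbb R)$ onto frequencies $|\xi|\le3N^{C_1}$. Define
$$M(t)=\sum_n\int_0^tB_n\,d\beta_n,\qquad B_n(t)=e^{-it\partial_r^2}\,Q\,(\eta*m_n^\flat)\,Q\,e^{it\partial_r^2},$$
where $\eta*m_n^\flat$ acts by multiplication. The Kato–Seiler–Simon inequality [14, Theorem 4.1] states that
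$$\|f_1(r)f_2(-i\partial_r)\|_{\mathfrak S^p}\le\|f_1\|_p\|f_2\|_p\qquad(2\le p<\infty).$$
Since $\|\eta\|_p\lesssim N^{3/p}$, we obtain $\|B_n\|_{\mathfrak S^p}\lesssim N^{(3+C_1)/p}\|m_n\|_1$.

By (4.3) and Lemma 10, we may apply Lemma 6 to $N^{-(3+C_1)/p}M$. The Schatten norm dominates the operator norm, and $p$ can be taken arbitrarily large. Hence, for all $J=[t_1,t_2]\subset[0,\tau]$,
$$\|M(t_2)-M(t_1)\|_{L^2\to L^2}\prec\Big(1+\int_J\lambda\Big)^{1/2}\lesssim N^{1-\delta}+\mu(J). \tag{6.4}$$

**Step 3: the interaction identity.** For $g_0\in QL^2(\mathbb R)$, let $g=e^{it\partial_r^2}g_0$. From (5.1) and $\partial_t|g|^2=-2\partial_r\operatorname{Im}(\bar g\,\partial_rg)$, we obtain
$$
d\!\int\Phi|g|^2dr=\int\Big(2\partial_r\Phi\operatorname{Im}(\bar g\,\partial_rg)-(\eta'*j_1^\flat)|g|^2+\big(\eta*(\Pi q)^\flat\big)|g|^2\Big)dr\,dt+d\langle Mg_0,g_0\rangle. \tag{6.5}
$$
The integrated identity holds almost surely for all times and for a countable dense set of $g_0$. Every term is continuous in $g_0$. So it holds for all $g_0\in QL^2$ on a single event of probability one.

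Let $\theta>0$ be small. Suppose that $L\le\theta K$ and that $\widehat g_0$ is supported in $|\xi-\xi_0|\le\theta K$, where $K/4\le|\xi_0|\le2K$. Then $\partial_rg-i\xi_0g$ is the convolution of $g$ with a kernel of size $O((\theta K)^2\langle\theta Kr\rangle^{-10})$. By (6.2),
$$\|\partial_rg-i\xi_0g\|_{L^2(\Gamma\,dr)}\le C\theta K\|g\|_{L^2(\Gamma\,dr)}.$$
Together with (6.3), this gives
$$
\operatorname{sgn}(\xi_0)\int\Big(2\partial_r\Phi\operatorname{Im}(\bar g\,\partial_rg)-(\eta'*j_1^\flat)|g|^2\Big)dr\ge(c-C\theta)K\int\Gamma|g|^2dr-CKN^{-\delta}\|g_0\|_2^2,
$$
with absolute $c,C>0$. Fix a dyadic $\theta\le1/2$ with $C\theta\le c/2$, and put $D=1/\theta$. Integrate (6.5) over $J$, use (6.4), and divide by $K\gtrsim N$. We obtain
$$\int_J\!\int\Gamma|g|^2\,dr\,dt\prec\big(N^{-\delta}+N^{-1}\mu(J)\big)\|g_0\|_2^2. \tag{6.6}$$
By translating $g_0$, the same bound holds for all translates of $\Gamma$.

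**Step 4: return to three dimensions.** Use sharp Fourier cutoffs to split $f$ into $O(1)$ pieces, each of which has one frequency coordinate confined to an interval as in Step 3. Consider one piece, and let $r$ be that coordinate. By Plancherel in $x'$ and (6.6),
$$\int_J\!\int_{\mathbb R^3}\Gamma(t,r+r_0)|S(t)f|^2\,dx\,dt\prec\big(N^{-\delta}+N^{-1}\mu(J)\big)\|f\|_2^2$$
for every $r_0$.

For dyadic $R\in(N^{-1},2L]$, we have $k_R(x)\lesssim R^2\omega_R(r)$ and $\omega_R\lesssim\omega_R*\omega_{L/16}$. Therefore
$$|P_Rw(t,x)|^2\lesssim R^{-2}\big(k_R*|\nabla w|^2\big)(t,x)\lesssim(\omega_R*\Gamma)(t,r).$$
There are $O(\log N)$ such $R$, and $\|P_{\le1/N}w\|_\infty^2\prec N^{-3}$. This proves (6.1) with $w$ in place of $v$. Finally, (4.2) and the endpoint Strichartz estimate give
$$\|(v-w)S(t)f\|_{L^2_{t,x}}\le\|P_{>L}v\|_{L^\infty_tL^3_x}\|S(t)f\|_{L^2_tL^6_x}\lesssim N^{-\delta/2}\|f\|_2 .\qquad∎$$

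## 7. Induction on frequency

**Lemma 12.** $\mathfrak b(DL)\prec N^{-1-2\delta}+N^{-\delta}\,\mathfrak b(L/16)$.

*Proof.* Put $V=|\ell|+|h|$. Divide $[0,\tau]$ into intervals $J$ on each of which
$$
\mu(J)\le N^{1-\delta},\qquad \|hV\|^2_{L^2(J\times\mathbb R^3)}\le N^{-1-\delta},\qquad \|\rho^{-1/2}\mathcal R\|^2_{L^2(J\times\mathbb R^3)}\le N^{-\delta}. \tag{7.1}
$$
These three quantities are additive in $J$. By (4.4) and Lemmas 8–10, the number of intervals can be taken to be $\prec1+N^{1+\delta}b$. Their endpoints need not be stopping times, because our estimates hold simultaneously on all intervals.

We claim that, for every such $J$, every $x_0$, and every dyadic $K\in(DL,N^{C_1}]$,
$$\|v(\cdot+x_0)\,P_Kv\|^2_{L^2(J\times\mathbb R^3)}\prec N^{-1-2\delta}. \tag{7.2}$$
Given (7.2), sum over $J$ and over the $O(\log N)$ values of $K$. The remaining frequencies contribute $\mathfrak b(N^{C_1})\prec N^{-2}$ by (4.3). This proves the lemma.

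To prove (7.2), put $f(t)=S(-t)P_Kv(t)$ and $Y(t)=S(-t)\Psi_1(t)$. Since $P_Kv=P_K(u-\Psi_2)$,
$$f(t_2)-f(t_1)=P_K\big(Y(t_2)-Y(t_1)\big)-i\int_{t_1}^{t_2}S(-t)P_K\mathcal N(u)\,dt. \tag{7.3}$$
By the Fourier supports, $P_K\mathcal N(u)=P_K(\mathcal N(v)-\mathcal N(\ell)+\mathcal R)$. Also $|\mathcal N(v)-\mathcal N(\ell)|\lesssim|h|V^2$.

We estimate the integral by duality, using
$$\|VS(t)P_Kg\|^2_{L^2(J\times\mathbb R^3)}\prec N^{-\delta}\|g\|_2^2,\qquad \|\rho^{1/2}S(t)P_Kg\|^2_{L^2_{t,x}}\prec N^{-1}\|g\|_2^2.$$
The first bound is Lemma 11. For the second, apply the local smoothing estimate $\iint_{|x|\le R}|S(t)P_Kg|^2\lesssim RK^{-1}\|g\|_2^2$ on the dyadic shells between $|x|=1/N$ and $|x|=N$. On $|x|\le1/N$, use $\|\rho\mathbf 1_{|x|\le1/N}\|_{3/2}\lesssim N^{-1}$ and endpoint Strichartz. On $|x|\ge N$, use $\rho\le2/N$.

It follows that, for every interval $I\subset J$,
$$
\Big\|\int_IS(-t)P_K\mathcal N(u)\,dt\Big\|_2^2\prec N^{-\delta}\|hV\|^2_{L^2(I\times\mathbb R^3)}+N^{-1}\|\rho^{-1/2}\mathcal R\|^2_{L^2(I\times\mathbb R^3)}. \tag{7.4}
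$$

We now use dyadic chaining in time, as in the Rademacher–Menshov theorem. Fix an integer $C_2\ge6C_1+12C_0+8$, and define $k_0$ by $2^{k_0}=N^{C_2}$. For $k\le k_0$, divide $J$ into $2^k$ equal intervals with endpoints $t_i$. By (2.2), for every $\gamma<1/2$,
$$\sum_i\|P_K(Y(t_{i+1})-Y(t_i))\|_2^2\le\mathcal ZK^{-2s}2^{k(1-2\gamma)}.$$
Taking $\gamma$ close to $1/2$ shows that this sum is $\prec N^{-1-4\delta}$. Combining it with (4.2), (7.1), (7.3) and (7.4), we obtain
$$\sup_{t\in J}\|f(t)\|_2^2+\sum_i\|f(t_{i+1})-f(t_i)\|_2^2\prec N^{-1-\delta}. \tag{7.5}$$

Let $f_k$ be the step function equal to $f(t_i)$ on $[t_i,t_{i+1})$, and put $f_{-1}=0$. For $k\ge1$, the function $f_k-f_{k-1}$ vanishes on half of the intervals of the $k$-th partition. On the other half it equals distinct increments from (7.5). Apply Lemma 11 on each interval and add the squares. For $0\le k\le k_0$, this gives
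$$\|v(\cdot+x_0)\,S(t)(f_k-f_{k-1})\|^2_{L^2(J\times\mathbb R^3)}\prec N^{-\delta}N^{-1-\delta}.$$
There are $O(\log N)$ values of $k$.

It remains to bound $f-f_{k_0}$. Since $\|\mathcal N(u)\|_{L^{4/3}_tL^2_x}\prec N^{3C_0}$, (7.3) gives $\|f(t)-f(t')\|_2\prec N^{3C_0}|t-t'|^{1/4}$. By Bernstein's inequality,
$$\|v(\cdot+x_0)\,S(t)(f-f_{k_0})\|_{L^2(J\times\mathbb R^3)}\prec\|v\|_{L^\infty_tL^2_x}K^{3/2}N^{3C_0-C_2/4}\prec N^{-2}.$$
This proves (7.2). ∎

*Proof of Proposition 5.* Set $c_*=(16D)^{-C_1}$. This choice is not circular, since $D$ is absolute and $C_1$ depends only on $\delta$.

Put $K_i=(16D)^{-i}N/16$. For $0\le i<C_1$, Lemma 12 with $L=K_i/D\in[c_*N,N]$ gives
$$\mathfrak b(K_i)\prec N^{-1-2\delta}+N^{-\delta}\mathfrak b(K_{i+1}).$$
Iterate this inequality, and use (4.3) at the last step:
$$\mathfrak b(N/16)\prec N^{-1-2\delta}+N^{2C_0-\delta C_1}\prec N^{-1-2\delta}.$$

Now take $L=N$. Lemma 10 gives
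$$\|\Pi q\|_{L^1_{t,x}}\prec N^{1-2\delta},\qquad \int_0^\tau\lambda\,dt\prec N^{2-3\delta}.$$
Integrate (5.1) in space and time. We have $\int q\,dx=\int\Pi q\,dx$, and (3.1) gives $\int\mathcal E(0)\,dx=E(P_{\le N}u_0)\lesssim N^{1-4\delta}$. By Lemma 6, the martingale term is $\prec N^{1-3\delta/2}$. Since $|E(w)-\int\mathcal E\,dx|\prec N^{3/4}$, we conclude that
$$\sup_{t\le\tau}E(w(t))\prec N^{1-3\delta/2}.$$
Finally, $P_{\le N}(u-\Psi_2)=w-P_{\le\sqrt N}\Psi_2$, so the proposition follows from (4.1). This completes the proof of Theorem 1. ∎
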